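\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\lam}{\lambda}
\newcommand{\m}{\mathsf{m}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\z}[1]{\ZZ_{\!/#1}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Log}{Log}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}

\title[Lehmer Constants]{Lehmer Constants of\\ Disconnected Compact Abelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lind proved that the Lehmer constant takes a single value on the nontrivial connected compact abelian groups, and he bounded it for finite cyclic groups. We extend the first result to infinite groups with $N$ components, when the component group has large rank at each prime dividing $N$. We extend the bound to all finite abelian groups, and prove that it is exact for noncyclic groups unless some noncyclic Sylow subgroup has a cyclic subgroup of logarithmic index. We also compute the Lehmer constant of every finite abelian $2$-group and $3$-group.
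\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact abelian group with Haar probability measure $\mu$. An integer combination of characters $f\in\ZZ[\wh G]$ has \textit{logarithmic Mahler measure}
\[
\m(f)=\m_G(f)=\int_G\log|f|\,d\mu .
\]
Following Lind \cite{Lind}, call the infimum $\lam(G)$ of the positive values of $\m_G$ the \textit{Lehmer constant} of $G$. For the circle $\TT$ we have $\ZZ[\wh\TT]=\ZZ[x^{\pm1}]$, and whether $\lam(\TT)$ is positive is Lehmer's Problem.

Lind showed that $\lam(G)=\lam(\TT)$ if $G$ is connected and nontrivial, and that $\lam(G)=0$ if the component group $F=G/G^0$ is infinite. This leaves the groups for which $F$ has finite order $N$. Here he proved that $\lam(F)\le\frac1N\log(N-1)$ for $N\ge3$, and that for cyclic $F$ one may replace $N-1$ by the least prime not dividing $N$.

Later work has concerned finite groups. Write $\z n=\ZZ/n\ZZ$. Kaiblinger \cite{Kaiblinger} and Pigno and Pinner \cite{PP} found $\lam(\z n)$ when $892371480\nmid n$. DeSilva and Pinner \cite{DP} found $\lam(\z p^r)$, confirming Lind's conjecture that $\lam(\z2^r)=2^{-r}\log(2^r-1)$ for $r\ge2$. There are further results for $\z m\oplus\z p^r$ \cite{PPV}, for $\z2^r\oplus\z4^s$ \cite{MPP}, for various $3$-groups \cite{CP}, and for $p$-groups with one very large cyclic factor and many groups $\z p\oplus\z{p^k}$ \cite{DMPP}. See \cite{MP} for a recent account.

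Our results involve three quantities.

\begin{definition}
For an abelian group $F$ of order $N$, let $\iota(F)=N/\exp F$ be the least index of a cyclic subgroup. Let $\rho(F)$ be the least integer $t\ge2$, prime to $N$, such that the multiplicative order of $t$ or of $-t$ modulo $N$ is prime to $\iota(F)$. Let $\lam_N$ be the infimum of the positive values $\m(A)$, where $A\in\ZZ[x^{\pm1}]$ is congruent modulo $N$ to a Laurent polynomial of measure $0$.
\end{definition}

Theorem \ref{thm:upper} shows that $\lam(F)\le\frac1N\log\rho(F)$ for every finite abelian group, which contains both of Lind's bounds. Theorem \ref{thm:finite} gives
\[
\lam(F)=\frac1N\log\rho(F)
\]
for noncyclic $F$, provided that each noncyclic Sylow subgroup $P$ satisfies $\iota(P)\ge K\log|P|$. The constant $K$ depends only on the primes dividing $N$, and the logarithmic threshold is best possible up to the value of $K$. For $2$-groups and $3$-groups no hypothesis is needed, since Theorem \ref{thm:23} computes $\lam$ for all of them.

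For infinite $G$, Theorem \ref{thm:mixed} gives
\[
\lam(G)=\min\Bigl\{\lam(\TT),\ \lam(F),\ \frac{\lam_N}N\Bigr\},
\]
provided that for each prime $p\mid N$ the $p$-torsion subgroup $F[p]$ has at least $K_0p^2\log N$ elements, where $K_0$ is an absolute constant. Together the two formulas show that when these ranks are large, $\lam(G)$ depends only on the number of components (Corollary \ref{cor:same}). The case $N=1$ is Lind's theorem on connected groups.

We do not obtain a formula for every group. Cyclic groups, and most groups that fail the hypotheses above, are not settled here. The constants $K$ and $K_0$ are ineffective, and we do not evaluate $\lam(\TT)=\lam_1$ or $\lam_N$.

\section{Preliminaries}

We freely use the inequality $\lam(G)\le\lam(G/H)$ of \cite[Lemma 2.2]{Lind}.

Let $F$ be a finite abelian group, with Sylow subgroups $F_p$, and let $R$ be a domain of characteristic zero. Regard $f\in R[\wh F]$ as a function on $F$, and for $X\subset F$ put
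\[
f(X)=\prod_{y\in X}f(y).
\]
Thus $\m_F(f)=|F|^{-1}\log|f(F)|$ when $R=\ZZ$. An \textit{orbit} is the set of generators of a cyclic subgroup. The following facts are standard.
\begin{itemize}
\item[(P1)] For a subgroup $H$, the function $y+H\mapsto f(y+H)$ lies in $R[\wh{F/H}]$. It is the norm of $f$ from $R[\wh F]$ to $R[H^\perp]$, and we call it the \textit{norm along $H$}.
\item[(P2)] If $y-y'$ has $p$-power order, then $f(y)\equiv f(y')$ modulo every prime ideal containing $p$.
\item[(P3)] If $R$ is $\ZZ$ or $\ZZ[x^{\pm1}]$ and $X$ is the orbit of an element $y$ of order $d$, then $f(X)$ is the norm of $f(y)$ from $R[\zeta_d]$ to $R$.
\end{itemize}

In the rest of this section $P$ is a finite abelian $p$-group. Congruences for $f(P)$ over $\ZZ$ are the main tool of \cite{DP,DMPP,MPP}. We need one over more general rings. Its proof uses the device behind the integral logarithm of Oliver and Taylor (see \cite{Oliver}).

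\begin{lemma}\label{lem:cong}
Let $\OO$ be a discrete valuation ring of characteristic zero with maximal ideal $p\OO$, and let $\varphi$ be an endomorphism of $\OO$ with $\varphi(a)\equiv a^p\pmod p$. Let $f\in\OO[\wh P]$ with $f(0)\in\OO^\times$, and let $\varphi$ act on its coefficients. Then for every coset $y+H$ in $P$,
\begin{equation}\label{eq:coset}
f(y+H)^p\equiv(\varphi f)(py+pH)^{|H[p]|}\pmod{p|H|}.
\end{equation}
If $H\ne0$, then
\begin{equation}\label{eq:sub}
f(H)\equiv\pm\varphi\bigl(f(pH)\bigr)^{|H[p]|/p}\pmod{|H|}.
\end{equation}
\end{lemma}

\begin{proof}
Put $f^*(y)=(\varphi f)(py)$. Then $f^*$ is a unit of the local ring $\OO[\wh P]$, and $u=f^p/f^*$ lies in $1+p\OO[\wh P]$. Traces along a subgroup of order $p$ are divisible by $p$. Hence for $j\ge1$ the norm along such a subgroup takes elements that are $1$ modulo $p^j$ to elements that are $1$ modulo $p^{j+1}$. So $u(y+H)\equiv1\pmod{p|H|}$, which is \eqref{eq:coset}.

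For $y=0$ this says that $v=f(H)/\varphi(f(pH))^{|H[p]|/p}\in\OO$ satisfies $v^p\equiv1\pmod{p|H|}$. In particular $v\equiv1\pmod p$. If $p$ is odd, the valuation of $v^p-1$ exceeds that of $v-1$ by one. If $p=2$, one of $v\pm1$ has valuation one. This gives \eqref{eq:sub}.
\end{proof}

Write $\Log$ for the $p$-adic logarithm. For an integer $a$ prime to $p$, the congruence $\Log a\equiv0\pmod{p^s}$ means that $a^{p-1}\equiv1\pmod{p^s}$ if $p$ is odd, and that $a\equiv\pm1\pmod{2^s}$ if $p=2$. Put
\[
\ell(X)=\frac1{|X|}\Log f(X).
\]
Two $p$-adic numbers are congruent modulo $1$ if their difference is integral. When $\OO$ is the ring of $p$-adic integers, \eqref{eq:coset} gives
\begin{equation}\label{eq:ell}
p\,\ell(X)\equiv\ell(pX)\pmod p\qquad\text{for every coset $X$.}
\end{equation}
When $\OO$ is the ring of integers of a finite unramified extension of $\QQ_p$, it gives $p\,\ell(H)\equiv\varphi(\ell(pH))\pmod p$ for subgroups $H$. Iterating this, and using $\ell(\{0\})\equiv0\pmod p$, we find for all such $\OO$ that
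\begin{equation}\label{eq:univ}
\Log f(P)\equiv0\pmod{p\,\iota(P)}.
\end{equation}

\begin{lemma}\label{lem:size}
Let $P\ne0$ and $f\in\ZZ[\wh P]$, with $f(P)\ne0$. If $p\mid f(P)$, then $|f(P)|\ge4^{\iota(P)}$. Otherwise $|f(X)|\equiv1\pmod{p^k}$ whenever $X$ is a union of orbits of elements of order at least $p^k$.
\end{lemma}

\begin{proof}
In the first case every orbit contributes a factor $p$, by (P2) and (P3), and there are at least $p\,\iota(P)/(p-1)$ orbits. For the second, a prime ideal not containing $p$, in a number field containing $\zeta_{p^k}$, has norm $1$ modulo $p^k$.
\end{proof}

The next lemma exploits unit values at elements of large order. Compare the treatment in \cite{DMPP} of groups with one very large factor.

\begin{lemma}\label{lem:layer}
Let $P=A\oplus C$ with $C\ne0$ cyclic. Let $f\in\ZZ[\wh P]$, and suppose that $f(a+c)$ is an algebraic unit whenever $a\in A$ and $c$ generates $C$. Then for every subgroup $B$ of $A$,
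\[
\ell(B+C)\equiv\ell(C)\pmod1.
\]
If $p=3$, then also $\ell(a+B+C)\equiv\ell(C)\pmod1$ for all $a\in A$ with $3a\in B$.
\end{lemma}

\begin{proof}
Let $X=a+B+C$ and $X'=pa+pB+C$, with $a=0$ in the first case. The set $X'\setminus pX$ is stable under multiplication by all integers prime to $p$ in the first case, and by all integers that are $1$ modulo $3$ in the second. So $f(X'\setminus pX)$ is a unit of $\ZZ$ or of $\ZZ[\zeta_3]$, and hence a root of unity. Therefore $\ell(pX)=p\,\ell(X')$, and \eqref{eq:ell} gives $\ell(X)\equiv\ell(X')\pmod 1$. Repeating this step leads to $C$.
\end{proof}

\section{Groups of prime power order}

We begin with the two primes for which the answer is complete.

\begin{theorem}\label{thm:23}
Let $P$ be an abelian $p$-group of order $N\ge3$, where $(p,b)$ is $(2,3)$ or $(3,2)$. Then
\[
\lam(P)=\frac1N\log\min\bigl\{N-1,\ b^{\iota(P)}\bigr\}.
\]
\end{theorem}

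\begin{proof}
Write $P=A\oplus C$ with $C$ cyclic of order $n=\exp P$, and put $i=|A|=\iota(P)$. The upper bound follows from Lind's two bounds, applied to $P$ and to its quotient $C$.

For the lower bound we show by induction on $N\ge2$ that $D=|f(P)|>1$ implies $D\ge\min\{N-1,b^i\}$. By Lemma \ref{lem:size} we may assume that $p\nmid D$. Then $D\ge b$, so we may also assume that $A\ne0$.

Suppose first that $f$ takes a nonunit value outside $H=A+pC$. Write $D=dE$ with $d=|f(H)|$. Then $E\ge n+1$ by Lemma \ref{lem:size}. If $d=1$, then $\ell(pP)=0$, so \eqref{eq:ell} gives $D\equiv\pm1\pmod N$ and $D\ge N-1$. If $d>1$, then $d\ge p\,\iota(H)-1$ by \eqref{eq:univ}. When $\exp A=n$ we have $p\,\iota(H)=i\ge n$, and $D\ge(n+1)(i-1)\ge N-1$. When $\exp A<n$ we have $\iota(H)=i$, and $D\ge(n+1)i>N$.

Suppose now that there is no such value, so that Lemma \ref{lem:layer} applies. Choose $B$ of index $p$ in $A$, let $H=B+C$, and again write $D=dE$ with $d=|f(H)|$. Since $\ell(P)\equiv\ell(H)\pmod1$,
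\begin{equation}\label{eq:E}
\Log E\equiv(p-1)\Log d\pmod N.
\end{equation}
If $E=d^{p-1}$, then $D=d^p$ and $d\ge b$. By induction either $D\ge b^i$, or $D\ge b^{p-1}(N/p-1)\ge N-1$, as $N\ge p^2$. So assume that $E\ne d^{p-1}$.

If $p=2$, then $E\equiv\pm d\pmod N$, and hence $D\ge E+d-1\ge N-1$.

Let $p=3$. If $N=9$ or $E=1$, then $D\equiv\pm1\pmod N$ by \eqref{eq:univ} or \eqref{eq:E}. Otherwise $N\ge27$ and $E\ge4$. Choose $a\in A\setminus B$ and put $\beta=f(a+H)\in\ZZ[\zeta_3]$, so that $E=|\beta|^2$. Lemma \ref{lem:layer} gives $\Log(\beta/d)\equiv0\pmod{N/3}$. Hence $\beta\equiv\eta d\pmod{N/3}$ for a sixth root of unity $\eta$. Since $|\beta|\ne d$, this forces $|\beta|+d\ge N/3$. As $|\beta|\ge2$,
\[
D=|\beta|^2d\ge4(|\beta|-1)d\ge4(|\beta|+d-2)\ge\tfrac43N-8\ge N-1.\qedhere
\]
\end{proof}

For general $p$ we replace these size comparisons by a Diophantine lemma. Its proof uses Laurent's interpolation determinants and the zero estimate of \cite{LMN}, in a $p$-adic setting as in \cite{BL}.

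\begin{lemma}\label{lem:dioph}
For every prime $p$ and integer $\kappa\ge1$ there is a $K_1$ with the following property. Let $s,T$ be integers with $s\ge K_1$ and $p^T\ge K_1s$. Let $E_0,\dots,E_{T-1}$ be positive integers with
\[
E_0\equiv1\pmod p,\qquad E_t\equiv E_0^{p^t}\pmod{p^s},\qquad \prod_tE_t\le p^{\kappa s}.
\]
Then $E_t=1$ for some $t$.
\end{lemma}

\begin{proof}
Let $L=p^h$ and $z=(3h+1)(p\kappa+1)$, where $h$ is large in terms of $p$ and $\kappa$. Let $K_1$ be large in terms of $h$. Suppose that all $E_t>1$. Discarding the last terms, we may assume that $s\le p^{T-z}<ps$.

Call $t$ \textit{small} if $E_t\le p^{s/L^3}$. If $E_t<p^{s/p}$, then the congruences give $E_{t+1}\ge E_t^p$. So if $t$ is not small and $t+3h<T$, then one of $E_t,\dots,E_{t+3h}$ is at least $p^{s/p}$. At most $p\kappa$ terms are that large, and hence at most $z$ indices are not small. The small indices form at most $z+1$ runs, along each of which $\log E_t$ at least doubles at every step. So the product of the $E_t$ over small $t$ is at most $p^{2(z+1)s/L^3}$.

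Let $J$ be the set of integers $j=\sum d_tp^t$, where $t$ runs over the small indices and $0\le d_t<p$, and put $b_j=\prod E_t^{d_t}$. Then $|J|\ge s$. Fix a small index $\tau$, and let
\[
\Sigma=\{(j+up^\tau,\ b_jE_\tau^u):j\in J,\ 0\le u<L\}.
\]
Since $z=O(h)$, every $(X,Y)\in\Sigma$ satisfies
\begin{equation}\label{eq:points}
0\le X\le Lp^{z+1}s,\qquad 1\le Y\le p^{2s/L^2},\qquad Y\equiv E_0^X\pmod{p^s}.
\end{equation}

Put $k_0=\lfloor s/L\rfloor$ and $n=k_0L$. We claim that no nonzero polynomial $\sum_{l<L}Q_l(X)Y^l$ with $\deg Q_l<k_0$ vanishes on $\Sigma$. If one does, let $\Lambda=\{l:Q_l\ne0\}$. Then
\[
\det\bigl(Q_l(X+up^\tau)E_\tau^{ul}\bigr)_{l\in\Lambda,\ 0\le u<|\Lambda|}
\]
vanishes at every $X\in J$ and has degree less than $s$. But its leading coefficient is a nonzero multiple of the Vandermonde determinant of the distinct numbers $E_\tau^l$. This proves the claim.

There are therefore $n$ points $(X_\nu,Y_\nu)\in\Sigma$ such that the integer matrix with entries $\binom{X_\nu}kY_\nu^l$, where $0\le k<k_0$ and $0\le l<L$, has determinant $\Delta\ne0$. By \eqref{eq:points} each entry is at most $(2eL^2p^{z+3})^{s/L}\le p^{s/20}$. Hence $|\Delta|\le(np^{s/20})^n\le p^{sn/10}$.

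Let $w=\lfloor s/3\rfloor$. On $\Sigma$ we have
\[
\binom XkY^l\equiv\sum_{v<w}(E_0^l-1)^v\binom Xk\binom Xv\pmod{p^w},
\]
and the right side is an integer-valued polynomial in $X$ of degree less than $k_0+w\le n/2$. So our matrix is congruent modulo $p^w$ to an integer matrix of rank at most $n/2$. Thus $p^{w\lceil n/2\rceil}$ divides $\Delta$, contradicting the upper bound.
\end{proof}

It follows that for determinants of polynomial size, the modulus in \eqref{eq:univ} can be raised to $|P|$, up to a bounded factor.

\begin{lemma}\label{lem:key}
For every prime $p$ and integer $\kappa\ge1$ there is a $K_2$ with the following property. Let $P\ne0$ be a finite abelian $p$-group with $\iota(P)\ge K_2\log|P|$, and let $f\in\ZZ[\wh P]$ satisfy $0<|f(P)|\le|P|^\kappa$. Then $p\nmid f(P)$ and
\[
p^{3\kappa}\Log f(P)\equiv0\pmod{|P|}.
\]
\end{lemma}

\begin{proof}
Taking $K_2$ large makes $|P|$ large, and gives $p\nmid f(P)$ by Lemma \ref{lem:size}. Write $P=A\oplus C$ with $C$ cyclic of order $\exp P$. By \eqref{eq:univ} we may assume that $|C|>p^{3\kappa}$.

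For $0\le j<3\kappa$ let $X_j=(A+p^jC)\setminus(A+p^{j+1}C)$. Lemma \ref{lem:size} gives $|f(X_j)|\equiv1\pmod{|C|/p^j}$. Applying \eqref{eq:univ} to the two subgroups gives $\Log f(X_j)\equiv0\pmod{|A|/p^j}$. Hence $|f(X_j)|\equiv1$ modulo $\max\{|A|,|C|\}/p^j$, a number exceeding $|P|^{1/3}$. Since $|f(P)|\le|P|^\kappa$, there is a $j$ with $|f(X_j)|=1$. Put $C'=p^jC$. By Lemma \ref{lem:layer},
\begin{equation}\label{eq:flat}
\ell(B+C')\equiv\ell(C')\pmod1\qquad\text{for all subgroups $B$ of $A$.}
\end{equation}

Let $K_1$ be the constant of Lemma \ref{lem:dioph} for $6\kappa$. Let $s$ be maximal with $p^{2s}\le|P|$, and let $T$ be minimal with $p^T\ge K_1s$. For large $K_2$ we have $s\ge K_1$, $p^T\le|A|$, and $|P|/p^{j+T}\ge p^s$. Choose subgroups $C'\subset V_0\subset\dots\subset V_T=A+C'$ with $[V_{t+1}:V_t]=p$, and put
\[
E_t=f(V_{t+1}\setminus V_t)^2 .
\]
These integers are $1$ modulo $p$, and $1$ modulo $4$ if $p=2$. Their product is at most $|P|^{2\kappa}\le p^{6\kappa s}$. Since $p^s$ divides $|V_0|$, we see from \eqref{eq:flat} that
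\[
\Log E_t\equiv2(p-1)p^t|V_0|\,\ell(C')\pmod{p^s},
\]
and so $E_t\equiv E_0^{p^t}\pmod{p^s}$. By Lemma \ref{lem:dioph} some $E_t=1$, which means that $p\,\ell(V_{t+1})=\ell(V_t)$. Now \eqref{eq:flat} shows that $\ell(C')\equiv0\pmod1$. Finally, $p^jP=p^jA+C'$, so \eqref{eq:ell} and \eqref{eq:flat} give $p^j\ell(P)\equiv\ell(p^jP)\equiv0\pmod1$.
\end{proof}

\section{Finite groups}

In this section $F$ is abelian of order $N$, and $N^*$ is the product of the orders of its noncyclic Sylow subgroups. Note that $N^*$ and $\iota(F)$ have the same prime factors.

The construction behind our upper bound is essentially Ullom's theorem \cite{Ullom} that the Artin exponent annihilates the Swan subgroup. We give a direct proof.

\begin{theorem}\label{thm:upper}
Every finite abelian group satisfies $\displaystyle\lam(F)\le\frac1N\log\rho(F)$.
\end{theorem}

\begin{proof}
Write $F=A\oplus C$, where $|A|=N^*$ and $C$ is cyclic of order prime to $N^*$. Let $\delta_0$ be the indicator function of $0$. On $A$ we have $N^*\delta_0=\sum_\chi\chi$. By M\"obius inversion this is an integer combination of sums over cyclic subgroups of $\wh A$, and hence of indicator functions $1_{\ker\chi}$. Multiplying each $\chi$ by a faithful character of $C$, we obtain an identity $N^*\delta_0=\sum e_\chi1_{\ker\chi}$ on $F$, with $e_\chi\in\ZZ$.

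There is a positive integer $s$ prime to $N$ with $s^{N^*}\equiv\pm\rho(F)\pmod N$. The function $g_\chi=1+\chi+\dots+\chi^{s-1}$ equals $s$ on $\ker\chi$ and is a cyclotomic unit elsewhere. Its norm $g_\chi(F)$ is a power of $s$ up to sign, so it is invertible in $\ZZ[1/s][\wh F]$. Thus $g=\prod g_\chi^{e_\chi}$ lies in this ring. We have $g(0)=s^{N^*}$, and all other values of $g$ are units. Fourier inversion shows that $Ng\in\ZZ[\wh F]$, and so $g\in\ZZ[\wh F]$. Adding a multiple of $N\delta_0\in\ZZ[\wh F]$ changes $g(0)$ to $\pm\rho(F)$.
\end{proof}

The lower bound uses two theorems from transcendence theory.

The first is a consequence of the $p$-adic Thue--Siegel--Roth theorem \cite[Theorem 2.1]{BEG}. Let $S$ be a finite set of primes, $e\ge2$, and $\epsilon>0$. If $X\ge2$ is an integer and $M$ is a divisor of $X^e-1$ whose prime factors lie in $S$, then
\begin{equation}\label{eq:roth}
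M\ll_{S,e,\epsilon}X^{1+\epsilon}.
\end{equation}

The second is Leopoldt's conjecture for abelian fields, proved by Brumer \cite{Brumer}. If $\eta_i$ are multiplicatively independent units of $\QQ(\zeta_q)$, then the vectors $(\Log_{\mathfrak p}\eta_i)_{\mathfrak p\mid p}$ are linearly independent over $\QQ_p$. Applying this to a fundamental system of units gives the following.
\begin{itemize}
\item[(B)] Given $p,q,k$, there is a $c$ such that every unit $\beta$ of $\ZZ[\zeta_q]$ with $\Log_{\mathfrak p}\beta\equiv0\pmod{p^c}$ for all $\mathfrak p\mid p$ is a root of unity times the $p^k$th power of a unit.
\end{itemize}

\begin{theorem}\label{thm:finite}
For every finite set $S$ of primes there is a $K$ with the following property. Let $F$ be a noncyclic abelian group whose order $N$ has all its prime factors in $S$. If every noncyclic Sylow subgroup $P$ of $F$ satisfies $\iota(P)\ge K\log|P|$, then
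\[
\lam(F)=\frac1N\log\rho(F).
\]
\end{theorem}

\begin{proof}
Implied constants depend only on $S$, and $K$ is large in terms of $S$. Then $\iota(P)$ and $|P|$ are large for every noncyclic Sylow subgroup $P$.

Let $m$ be the product of the primes dividing $N$. The order of $1-mN^*$ modulo $N$ divides $N/N^*$, so $\rho(F)<mN^*$. Let $f\in\ZZ[\wh F]$, put $t=f(F)$, and suppose that $1<|t|<mN^*$. By Theorem \ref{thm:upper}, it suffices to show that $t$ is prime to $N$ and that its order modulo $N$ is prime to $N^*$.

\smallskip
\textit{Step 1: if $H$ has prime index in $F$, then $|f(H)|$ is $1$ or $|t|$.}
Let $S'$ be the set of primes $p\mid N^*$ with $|F_p|\ge(N^*)^{1/(3|S|)}$. Then $\prod_{p\in S'}|F_p|\ge(N^*)^{2/3}$. Let $p\in S'$, let $V$ be $F$ or $H$, and put $\kappa=3|S|+1$. We have $\iota(V_p)\ge\iota(F_p)/p$ and $|f(V)|<mN^*\le|V_p|^\kappa$. Apply Lemma \ref{lem:key} to the norm of $f|_V$ along the prime-to-$p$ part of $V$. This gives
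\[
f(V)^e\equiv1\pmod{|F_p|/p^{3\kappa+1}},\qquad\text{where }e=2\prod_{q\in S}(q-1).
\]
So the integers $X=|f(H)|$ and $Y=|t|/X$ satisfy $X^e\equiv Y^e\equiv1\pmod M$ for a divisor $M$ of $N^*$ with $M\gg(N^*)^{2/3}$. If both exceed $1$, then \eqref{eq:roth} with $\epsilon=1/9$ gives $|t|=XY\gg(N^*)^{6/5}$. This is impossible for large $K$.

\smallskip
\textit{Step 2: $t$ is prime to $N$.}
For each prime $q\mid N$ choose a subgroup $H$ of index $q$ and an element $y\in F_q\setminus H$. Put $t_q=f(H)\in\ZZ$ and $\beta_q=f(y+H)\in\ZZ[\zeta_q]$. Then $t$ is the product of $t_q$ and the norm of $\beta_q$, and (P2) gives
\begin{equation}\label{eq:tq}
t\equiv t_q\equiv\beta_q\pmod{1-\zeta_q}.
\end{equation}
By Step 1, one of $t_q$ and $\beta_q$ is a unit. Hence $q\nmid t$.

\smallskip
Now fix a prime $p\mid N^*$. For $q\ne p$, taking the norm along the prime-to-$p$ part of $H$ shows that $\beta_q=h(F_p)$ for some $h\in\ZZ[\zeta_q][\wh{F_p}]$. The integers $t_q$ and $t$ have the same form with $h\in\ZZ[\wh{F_p}]$. If $p=2$, it follows that all three are squares modulo $4$ in their respective rings. Indeed, $F_2$ has $\z2^2$ as a quotient, and on that group the product of the values of an element with coefficients $a,b,c,d$ is congruent to $(a^2+b^2+c^2+d^2)^2$ modulo $4$.

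\smallskip
\textit{Step 3: the order of $t$ modulo $|F_p|$ is prime to $p$.}
By Step 1, a subgroup of index $p$ contains either all or none of the points where $f$ is not a unit. The same is then true of the intersection $pF$ of these subgroups, so $|f(pF)|$ is $1$ or $|t|$. Applying \eqref{eq:ell} to the norm of $f$ along the prime-to-$p$ part of $F$ gives
\[
\Log t\equiv\frac{|F[p]|}p\Log f(pF)\pmod{|F_p|}.
\]
Since $p$ divides $|F[p]|/p$, in either case $\Log t\equiv0\pmod{|F_p|}$. This suffices for odd $p$. For $p=2$ we also know that $t\equiv1\pmod4$, and so $t\equiv1\pmod{|F_2|}$.

\smallskip
\textit{Step 4: for $q\mid N$ with $q\ne p$, the order of $t$ modulo $|F_q|$ is prime to $p$.}
It suffices to consider the order modulo $q$, so we may assume that $q$ is odd. If $t_q=\pm1$ we are done by \eqref{eq:tq}, because $t_q\equiv1\pmod4$ when $p=2$.

Otherwise $\beta_q$ is a unit. Since $p$ is unramified in $\QQ(\zeta_q)$, we have $\Log_{\mathfrak p}\beta_q\equiv0\pmod{\iota(F_p)}$ for all $\mathfrak p\mid p$, by \eqref{eq:univ}. Fix $k$ with $p^k>q$. As $\iota(F_p)$ is large and $\zeta_q$ is a $p^k$th power, (B) gives $\beta_q=\pm\eta^{p^k}$ for a unit $\eta$. For odd $p$ the sign can be absorbed into $\eta$. For $p=2$ the sign is $+$, since $\beta_q$ is a square modulo $4$ and $-1$ is not, the prime $2$ being unramified. By \eqref{eq:tq}, $t$ is a $p^k$th power modulo $q$, and so its order is prime to $p$.
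\end{proof}

\begin{corollary}\label{cor:homocyclic}
Fix $n\ge2$. For all large $r$ we have $\lam(\z n^r)=n^{-r}\log t$, where $t\ge2$ is the least integer prime to $n$ such that $t$ or $-t$ has order prime to $n$ modulo $n^r$. In particular, for large $r$,
\[
\lam(\z n^r)=\frac1{n^r}\log(n^r-1)
\]
if and only if $n$ is a power of $3$ or every prime factor of Euler's function $\phi(n)$ divides $n$.
\end{corollary}

\begin{proof}
Each Sylow subgroup has $\iota(P)=|P|^{1-1/r}$, so Theorem \ref{thm:finite} applies for large $r$. We have $t=n^r-1$ exactly when no residue other than $\pm1$ has order prime to $n$. This requires every odd prime factor of $\phi(n)$ to divide $n$, which is also sufficient when $n$ is even. For odd $n$ it also requires that $4\nmid\phi(n)$, and this leaves only the powers of $3$.
\end{proof}

\begin{example}
The formula that Lind conjectured for $\z2^r$ also holds for $\z6^r$, $\z{10}^r$, and $\z{30}^r$ when $r$ is large. For $\z{21}^r$ with $r$ large, $t$ is the least square root of $1$ modulo $21^r$ that exceeds $1$. The primitive cube roots of $1$ modulo $7^r$ are admissible for $\z7^r$, but here the Sylow $3$-subgroup excludes them.
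\end{example}

\begin{remark}
The logarithm in Theorem \ref{thm:finite} cannot be replaced by a function of smaller order. A noncyclic $p$-group $P$ has $\rho(P)^{p-1}\ge|P|-1$, while its largest cyclic quotient gives $|P|\lam(P)\le\iota(P)\log3$. So the conclusion fails whenever
\[
\iota(P)<\frac{\log(|P|-1)}{(p-1)\log3}.
\]
Theorem \ref{thm:23} locates the transition exactly for $p\le3$. We have not located it exactly for $p\ge5$.
\end{remark}

\section{Mixed groups}

Now let $G$ be infinite, and let $F=G/G^0$ have finite order $N$. The first lemma adapts Lind's argument for connected groups. For related results on Fuglede--Kadison determinants, see \cite{Lueck}.

\begin{lemma}\label{lem:reduce}
We have $\lam(G)=\lam(\TT\oplus F)$, and
\[
\frac{\lam(\TT)}N\le\lam(G)\le\min\Bigl\{\lam(\TT),\ \lam(F),\ \frac{\lam_N}N\Bigr\}.
\]
\end{lemma}

\begin{proof}
The torsion subgroup of $\wh G$ is $\wh F$. Hence any $f\in\ZZ[\wh G]$ factors through a quotient $\TT^k\oplus F$ with $k\ge1$, and in particular $\lam(G)\le\lam(\TT\oplus F)$. View $f$ as an element of $\ZZ[x_1^{\pm1},\dots,x_k^{\pm1}][\wh F]$, so that $\m_G(f)=\m(f(F))/N$. If $f(F)\ne0$, then by Lawton's theorem \cite{Lawton} there are substitutions $x_i=x^{r_i}$ that change $\m(f(F))$ arbitrarily little. This proves the equality and the lower bound.

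The groups $\TT$ and $F$ are quotients of $G$. Finally, if $A\equiv C\pmod N$ and $\m(C)=0$, then $C+(A-C)\delta_0\in\ZZ[x^{\pm1}][\wh F]$ has measure $\m(A)/N$.
\end{proof}

Call a rational function \textit{plain} if it has the form $ux^k\prod_\xi(x-\xi)^{e(\xi)}$, where $u$ is an algebraic unit and the $\xi$ are roots of unity. Let $\CC$ be the group of plain functions in $\QQ(x)$ with $u=1$. It is generated by $x$ and the cyclotomic polynomials.

\begin{lemma}\label{lem:plain}
Let $N\ge2$ and $f\in\ZZ[x^{\pm1}][\wh F]$. Suppose that $f(y)$ is plain for all $y$ outside the orbits of $y_1,\dots,y_z$, where $z\ge1$, and that $|F[p]|>p^2z$ for every prime $p\mid N$. Then there are polynomials $C_1,C_2\in\CC$ and an integer $t$ prime to $N$ such that
\[
f(F)\,C_2\equiv t\,C_1\pmod N.
\]
\end{lemma}

\begin{proof}
The letters $p,q$ denote primes dividing $N$. Congruences are taken in the ring of quotients of polynomials over the algebraic integers whose denominators are nonzero modulo every prime ideal containing $N$. We write $R\sim R'$ if $R$ is congruent to $R'$ times a constant that is invertible for the given modulus.

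Let $\pi_q$ be the endomorphism of the group of plain functions that replaces $u$ by $1$ and each $\xi$ by its component of order prime to $q$. The $\pi_q$ are commuting idempotents, and they commute with the Galois action. We write $(1-\pi_q)R$ for $R/\pi_qR$. For plain $R,R'$ we have two facts.
\begin{itemize}
\item[(i)] If $\mathfrak q$ is a prime ideal containing $q$, then $R\sim R'\pmod{\mathfrak q}$ if and only if $\pi_qR=\pi_qR'$.
\item[(ii)] If $R\sim1\pmod{p^s}$, then $\pi_qR\sim1\pmod{p^s}$.
\end{itemize}
For (i), two roots of unity are congruent modulo $\mathfrak q$ exactly when their ratio has $q$-power order. For (ii), choose a power $n$ of $q$ such that $\xi^n$ is the prime-to-$q$ component of each $\xi$ occurring in $R$. Then $(\pi_qR)(x^n)$ is a unit times $\prod_{\omega^n=1}R(\omega x)$.

\smallskip
\textit{Step 1: for each union of orbits $X$ there is a $C_X\in\CC$ with $f(X)\sim C_X\pmod q$ for all $q$.}
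Given $y\in F$, choose for each $q$ an element $c_q\in F[q]$ outside the subgroups $\langle y,y_i\rangle$. This is possible because each of these meets $F[q]$ in at most $q^2$ points. For a nonempty set $I$ of primes dividing $N$, put $c_I=\sum_{q\in I}c_q$. Each $c_q$ with $q\in I$ is a multiple of $c_I$, so $y+c_I$ lies in no $\langle y_i\rangle$. Hence
\[
R_y=\prod_{I\ne\emptyset}f(y+c_I)^{(-1)^{|I|+1}}
\]
is plain. Modulo a prime ideal containing $q$, the factors for $I$ and $I\cup\{q\}$ cancel by (P2), leaving $R_y\equiv f(y+c_q)\equiv f(y)$. In particular $f(y)$ is nonzero modulo every such ideal.

So $R=\prod_{y\in X}R_y$ is congruent to $f(X)$ modulo every prime ideal containing $N$. Since $f(X)$ has rational coefficients, the same holds for all conjugates of $R$, and so $\pi_qR\in\CC$ by (i). Put $C_X=R\big/\bigl(\prod_q(1-\pi_q)\bigr)R$. Expanding the product shows that $C_X\in\CC$. Also $\pi_qC_X=\pi_qR$ for all $q$, so $C_X$ has the required property.

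\smallskip
\textit{Step 2: a congruence modulo $|F_p|$.}
Fix $p$, and write $F=P\oplus F'$ with $P=F_p$ of rank $r$. Let $Z\subset P$ be the projection of the orbits of the $y_i$. It is a union of at most $z$ orbits. We claim that for each subgroup $H\ne0$ of $P$ there are an integer $b$, and a formal product $\Xi(h)$ of integer powers of terms $\varphi^a(h(X))$ with each $X$ a union of orbits disjoint from $Z$, such that
\begin{equation}\label{eq:Xi}
h(H)\equiv\pm h(0)^{b|H|}\,\Xi(h)\pmod{|H|}
\end{equation}
for all $\OO$, $\varphi$, and $h\in\OO[\wh P]$ as in Lemma \ref{lem:cong}.

For $|H|=p$ this follows from \eqref{eq:sub}. We use induction on $|H|$, treating noncyclic subgroups before cyclic ones of the same order. Let $|H|\ge p^2$, and consider the subgroups $H'$ that contain $pH$ with index $p$. There are at least $p^{r-1}$ of them, as $P/pH$ has rank $r$. If $H$ is cyclic, keep only those of the form $pH+\langle v\rangle$ with $v\in P[p]$. These are noncyclic, and there are at least $p^{r-2}$ of them. The sets $H'\setminus pH$ are disjoint unions of orbits and $p^{r-2}>z$, so one of them misses $Z$.

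This $H'$ has order $p|H|/|H[p]|$ and precedes $H$ in the induction. Dividing its congruence by $h(H'\setminus pH)$ gives
\[
h(pH)\equiv\pm h(0)^{b'|H'|}\,\Xi'(h)\pmod{|H'|},
\]
with $\Xi'$ of the required form. Apply $\varphi$, noting that $\varphi(h(0))^{|H'|}\equiv h(0)^{p|H'|}\pmod{|H'|}$. Then raise to the power $|H[p]|/p$, which raises the modulus to $|H|$. Now \eqref{eq:sub} gives \eqref{eq:Xi}.

\smallskip
\textit{Step 3: compatibility between primes.}
Take $b$ and $\Xi$ for $H=P$, and put $\Theta(h)=h(0)^{b|P|}\,\Xi(h)/h(P)$. Let $h(u)=f(u+F')$ for $u\in P$. Use \eqref{eq:Xi} over the localization of $\ZZ[x]$ at $(p)$, with $\varphi(x)=x^p$. The function $\Xi(h)$ is plain, so for a suitable sign
\[
B_p=\pm\, C_{F'}^{\,b|P|}\,\Xi(h)/C_F
\]
lies in $\CC$. By \eqref{eq:Xi} and Step 1,
\begin{equation}\label{eq:Bp}
f(F)\sim C_FB_p\pmod{|P|},\qquad \Theta(h)\sim B_p\pmod q\quad\text{for all $q$.}
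\end{equation}
In particular $B_p\sim1\pmod p$, so $\pi_pB_p=1$.

We claim that $\pi_qB_p\sim1\pmod{|P|}$ for $q\ne p$. Write $F'=F_q\oplus F''$, choose $c\in F[q]$ outside all the $\langle y_i\rangle$, and put
\[
h'(u)=f(u+c+F'')^{|F_q|},\qquad\text{so that }h'\in\ZZ[\zeta_q][x^{\pm1}][\wh P].
\]
All values of $h'$ are plain. Extend $\varphi$ by $\varphi(\zeta_q)=\zeta_q^p$. Then $\Theta(h')$ is plain, and \eqref{eq:Xi}, applied at each prime of $\ZZ[\zeta_q]$ over $p$, gives $\Theta(h')\sim1\pmod{|P|}$. By (P2) we have $h'(X)\equiv h(X)\pmod{1-\zeta_q}$ for unions of orbits $X$, and $\varphi$ preserves this ideal. Hence $\Theta(h')\equiv\Theta(h)\sim B_p\pmod{1-\zeta_q}$. By (i) and (ii), $\pi_qB_p=\pi_q\Theta(h')\sim1\pmod{|P|}$, as claimed.

\smallskip
\textit{Step 4: conclusion.}
Put $B_p'=\bigl(\prod_{q\ne p}(1-\pi_q)\bigr)B_p\in\CC$. By Step 3 and (ii), $B_p'\sim B_p\pmod{|F_p|}$. For every $q$ we have $\pi_qB_p'=1$. Thus $B_p'\sim1\pmod q$, and so $(B_p')^{|F_q|}\sim1\pmod{|F_q|}$. Choose integers $e_p$ that are $1$ modulo $|F_p|$ and $0$ modulo $N/|F_p|$, and write
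\[
C_F\prod_p(B_p')^{e_p}=C_1/C_2
\]
with polynomials $C_1,C_2\in\CC$. By \eqref{eq:Bp}, $f(F)C_2\sim C_1\pmod{|F_p|}$ for all $p$. As $C_1$ is monic, we may take the constant to be the coefficient $t$ of $x^{\deg C_1}$ in $f(F)C_2$.
\end{proof}

\begin{theorem}\label{thm:mixed}
There is an absolute constant $K_0$ with the following property. Let $G$ be an infinite compact abelian group whose component group $F$ has finite order $N$. If $|F[p]|\ge K_0p^2\log N$ for every prime $p\mid N$, then
\[
\lam(G)=\min\Bigl\{\lam(\TT),\ \lam(F),\ \frac{\lam_N}N\Bigr\}.
\]
\end{theorem}

\begin{proof}
If $\lam(\TT)=0$, then both sides vanish for every $G$. Otherwise take $K_0=1/\lam(\TT)\ge1/\log2$. The case $N=1$ is contained in Lemma \ref{lem:reduce}, and the hypothesis excludes $N=2$. So let $N\ge3$.

By Lemma \ref{lem:reduce}, if the formula fails then some $f\in\ZZ[x^{\pm1}][\wh F]$ has positive measure less than the minimum. Put $Q=f(F)$. Then
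\begin{equation}\label{eq:Q}
0<\m(Q)<\min\{N\lam(F),\lam_N\}<\log N .
\end{equation}
Fewer than $K_0\log N$ orbits $X$ have $\m(f(X))>0$. On the other orbits the values of $f$ are plain, by Kronecker's theorem. So Lemma \ref{lem:plain} gives $QC_2\equiv tC_1\pmod N$.

Let $a$ be the leading coefficient of $Q$. Since $\log|a|\le\m(Q)<\log N$, it is nonzero modulo $N$, and therefore $a\equiv t\pmod N$. If $a=\pm1$, then $aQC_2\equiv C_1\pmod N$. Hence $\m(Q)\ge\lam_N$, contrary to \eqref{eq:Q}.

Suppose that $|a|>1$. Since $a$ is prime to $N$, so are the leading coefficients of all the $f(y)$. By (P2) these Laurent polynomials then have a common degree $d$. The coefficient $f_d\in\ZZ[\wh F]$ of $x^d$ in $f$ satisfies $f_d(F)=a$. Hence $\m(Q)\ge\log|a|\ge N\lam(F)$, again contrary to \eqref{eq:Q}.
\end{proof}

\begin{corollary}\label{cor:same}
For every finite set $S$ of primes there is a $K$ with the following property. Let $N\ge1$ have all its prime factors in $S$. Then all infinite compact abelian groups $G$ with $N$ components, such that $F=G/G^0$ has $|F[p]|\ge K\log N$ for every prime $p\mid N$, have the same Lehmer constant. It equals
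\[
\min\Bigl\{\lam(\TT),\ \frac{\log t}N,\ \frac{\lam_N}N\Bigr\},
\]
where $t\ge2$ is the least integer prime to $N$ such that $t$ or $-t$ has order prime to $N$ modulo $N$.
\end{corollary}

\begin{proof}
The case $N=1$ is clear from Lemma \ref{lem:reduce}. Let $N>1$. Since $\iota(F_p)\ge|F[p]|/p$, Theorems \ref{thm:finite} and \ref{thm:mixed} both apply when $K$ is large. Every $F_p$ with $p\mid N$ is then noncyclic, so $\rho(F)=t$.
\end{proof}

\begin{example}
For elementary $2$-groups no condition on the rank is needed. For all $r\ge1$,
\[
\lam(\TT\oplus\z2^r)=\min\bigl\{\lam(\TT),\ 2^{-r}\lam_{2^r}\bigr\}.
\]
Indeed, let $f$ have positive measure. All its values $f(y)$ lie in $\ZZ[x^{\pm1}]$. If none has measure $0$, then $\m(f)\ge\lam(\TT)$. Otherwise we may translate $f$ so that $\m(f(0))=0$. Then \eqref{eq:sub}, with $\varphi(x)=x^2$, gives $f(\z2^r)\equiv\pm\varphi(f(0))^{2^{r-1}}\pmod{2^r}$, and so $\m(f)\ge2^{-r}\lam_{2^r}$.

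Lind \cite[Example 5.3]{Lind} asked for the value of $\lam(\TT\oplus\z2)$, and suggested that it is less than $\lam(\TT)$ if the latter is positive. By the case $r=1$, this strict inequality is equivalent to $\lam_2<2\lam(\TT)$.
\end{example}

\end{document}
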